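\documentclass[peerreview,a4paper,12pt]{IEEEtran}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myrem}{Remark}

\begin{document}
\sloppy

\title{Marton's Conjecture with Quantum Side Information and the Polarization of Classical-Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the entropic form of Marton's conjecture (the polynomial Freiman--Ruzsa theorem) holds in the presence of quantum side information. Consider a classical-quantum (cq) channel whose input alphabet is a finite Abelian group of exponent $r$. If one polarization step changes its symmetric Holevo information by $\Delta$, then its entropic distance from some deterministic homomorphism channel is $O(r^7\Delta)$, whatever the size of the group and the dimension of the output. It follows that multilevel polarization sets in at a blocklength that is polynomial in the logarithm of the alphabet size when $r$ is fixed. We also answer two questions of Nasser and Renes. We show that a binary operation polarizes all cq-channels if and only if it polarizes all classical channels, and we give a single-letter characterization of the cq multiple access channels (cq-MACs) whose symmetric capacity region is preserved by polarization.
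\end{abstract}

\section{Introduction}

Ar{\i}kan's transformation \cite{Arikan} turns two copies of a channel $W$ into a worse channel $W^-$ and a better channel $W^+$. Polarization happens because a channel that is hardly changed by this transformation must have a very special form. When the input alphabet is an Abelian group $G$, the special channels are the homomorphism channels, which reveal the coset of the input modulo a subgroup and nothing else \cite{STA,SahebiPradhan}. For classical channels, Nasser determined all the binary operations that lead to polarization \cite{Nasser}, and Nasser and Telatar determined the MACs that lose no part of their symmetric capacity region in the process \cite{Fourier}.

Wilde and Guha proved polarization for binary-input cq-channels \cite{WildeGuha}, and Nasser and Renes extended it to all finite Abelian groups \cite{NR}. The latter authors asked for quantum versions of the two characterizations above. They also identified the obstacle: the classical proofs use the distribution of the input given an output symbol, and a quantum output provides no such distribution.

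The same obstacle appears in the basic quantitative question about polarization: if $\Delta=I(W)-I(W^-)$ is given, how close must $W$ be to a homomorphism channel? Hirche and Reeb answered this up to a logarithmic factor for binary-input cq-channels \cite{HircheReeb}. For large alphabets the question is deep even in the classical case. A bound that is linear in $\Delta$ and uniform over the groups $\mathbb{F}_2^m$ is equivalent to Marton's conjecture in additive combinatorics \cite{GMT}. Gowers, Green, Manners and Tao proved this conjecture \cite{GGMT1} and extended it to groups of bounded exponent \cite{GGMT2}. Their theorem has since been applied to Reed--Muller codes \cite{ASSV}.

Classical side information can be added to that theorem by fixing its value. This is not possible for quantum side information. Moreover, the last step of the proof in \cite{GGMT1,GGMT2} is the entropic Balog--Szemer\'edi--Gowers lemma, which takes conditionally independent copies of random variables. Results obtained by such copying need not survive in the quantum setting. For instance, the Zhang--Yeung inequality fails for quantum states when all its terms are conditioned on a further system \cite{Sun}.

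In this paper, we show that Marton's conjecture does hold with arbitrary quantum side information. From \cite{GGMT1,GGMT2} we take the strategy of repeatedly decreasing an entropic doubling constant, the chain rule behind Lemma~\ref{lemArray}, and the three linear forms in \eqref{eqForms}. The new ingredient is a polarization argument that replaces the Balog--Szemer\'edi--Gowers lemma. If the doubling constant cannot be decreased directly, we construct an auxiliary channel from which the polarization process can drift only very slowly. The Holevo information is then a martingale that stays in a short interval for a long time, so one of its steps must be small. Sumset inequalities for a convolution of quantum states were studied in \cite{BGJ,Goodarzi}, but we know of no earlier inverse theorem for general cq-channels that is uniform in the alphabet size.

Sections II and III set up the tools. The inverse theorem is proved in Section IV, and Section V derives a rate of polarization that depends on the group only through its exponent. The two questions of \cite{NR} are answered in Sections VI and VII, which can be read independently of Sections IV and V.

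\section{Preliminaries}

All alphabets and dimensions are finite, and logarithms are natural. We identify a cq-channel $W:x\longrightarrow\rho_x$ with $q$ inputs with the pair $(X,B)$ in the state $\frac1q\sum_x|x\rangle\langle x|^X\otimes\rho_x^B$, and we write
$$I(W)=I(X;B),\qquad h(W)=H(X|B)=\log q-I(W).$$
Groups of systems are \emph{independent} if their joint state is a tensor product. We freely use the chain rule and strong subadditivity \cite{LiebRuskai}. Thus conditioning does not increase entropy, and replacing a classical variable by a function of it does not increase a conditional mutual information.

Let $\mathcal{P}$ be a partition of the input alphabet and let $\mathcal{P}(X)$ be the cell containing $X$. Define
$$\varepsilon_{\mathcal P}(W)=H(\mathcal P(X)|B)+I(X;B|\mathcal P(X)).$$
This is small when the output determines the cell and reveals little else. If $\mathcal P$ consists of the cosets of a subgroup $M$ of $G$, we write $\varepsilon_M(W)$. In the notation $I(W[M])=I(X\bmod M;B)$ of \cite{NR},
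$$\varepsilon_M(W)=\big(\log|G/M|-I(W[M])\big)+\big(I(W)-I(W[M])\big).$$

Let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ and $F_W(x,x')=F(\rho_x,\rho_{x'})$. The fidelity is multiplicative, jointly concave and non-decreasing under quantum channels. It tends to $1$ exactly when the trace distance tends to $0$, uniformly in the dimension. Uhlmann's theorem gives
\begin{equation}
\label{eqLip}
|F(\rho,\tau)-F(\sigma,\tau)|\leq\sqrt{2-2F(\rho,\sigma)}.
\end{equation}
The bound of Barnum and Knill \cite{BarnumKnill}, combined with the subadditivity of the fidelity \cite[App.~C]{NR}, shows that some measurement of $B$ finds $\mathcal P(X)$ with error probability at most
\begin{equation}
\label{eqBK}
\frac1q\sum_{x,x':\;\mathcal P(x)\neq\mathcal P(x')}F_W(x,x').
\end{equation}

\subsection{Entropy of sums}

The following inequalities are well known without side information. The second is due to Kaimanovich and Vershik \cite{KV}, and the third to Ruzsa \cite{Ruzsa}.

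\begin{mylem}
\label{lemSums}
Let all the variables below take values in an Abelian group, and let $Q$ be the collection of all the quantum systems involved.
\begin{itemize}
\item[(i)] If $(X,B)$ and $(Y,B')$ are independent, then $H(X+Y|Q)\geq H(X|Q)$.
\item[(ii)] If $(X,B),(Y_1,B_1),\ldots,(Y_k,B_k)$ are independent, then
$$H\Big(X+\sum_iY_i\Big|Q\Big)-H(X|Q)\leq\sum_i\big(H(X+Y_i|Q)-H(X|Q)\big).$$
\item[(iii)] If $(X,X',B)$ and $(Y,B')$ are independent, then
$$H(X-X'|Q)+H(Y|Q)\leq H(X-Y|Q)+H(Y-X'|Q).$$
\end{itemize}
\end{mylem}
\begin{proof}
The proof is in Appendix \ref{appSums}.
\end{proof}

For independent copies $(X,B)$ and $(X',B')$ of two cq-channels $V$ and $W$ with input in the same Abelian group, define the \emph{Ruzsa distance}
$$d(V,W)=H(X-X'|BB')-\tfrac12h(V)-\tfrac12h(W).$$
It is symmetric, and parts (i) and (iii) of Lemma \ref{lemSums} give
\begin{equation}
\label{eqMetric}
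|h(V)-h(W)|\leq2d(V,W),\qquad d(V,W)\leq d(V,Z)+d(Z,W).
\end{equation}
Note that $d(W,W)$ is usually positive.

Let $\Pi_M$ be the homomorphism channel $x\longrightarrow x\bmod M$. If $(X',B')$ is a copy of $\Pi_M$, then $H(X'|B')=\log|M|$ and $H(X-X'|BB')=H(X\bmod M|B)+\log|M|$. Therefore,
\begin{equation}
\label{eqEps}
2d(W,\Pi_M)=\varepsilon_M(W).
\end{equation}

\section{Polarization process}

Let $*$ be a binary operation on a set $\mathcal X$ of size $q$. Let $U_1,U_2$ be independent and uniform, and send $X_1=U_1*U_2$ and $X_2=U_2$ through two copies of $W$, with outputs $B_1$ and $B_2$. Then $W^-$ is the channel $U_1\longrightarrow B_1B_2$ and $W^+$ is the channel $U_2\longrightarrow B_1B_2U_1$. For $s\in\{-,+\}^n$, the channel $W^s$ is obtained by applying $s_1,\ldots,s_n$ in this order. We write $W_n$ for the random channel obtained from the first $n$ terms of a sequence of independent uniform signs.

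The operation is \emph{uniformity preserving} if $u\mapsto u*x$ is a bijection for every $x$. In that case $X_1$ and $X_2$ are independent and uniform, so $I(W^-)+I(W^+)=2I(W)$. Hence $I(W_n)$ is a martingale whose steps are $\pm\Delta(W_n)$, where
$$\Delta(W):=I(W)-I(W^-)=I(W^+)-I(W)=I(U_2;B_1U_1|B_2).$$
For an Abelian group we have $U_1=X_1-X_2$, and so $\Delta(W)=d(W,W)$.

The next lemma will be used for sequences of channels that have a fixed input alphabet but unbounded output dimension.

\begin{mylem}
\label{lemLimit}
We have:
\begin{itemize}
\item[(i)] If $*$ is uniformity preserving, then for all $x,x'\in\mathcal X$,
$$F_W(x,x')\Big(1-\frac1q\sum_{u\in\mathcal X}F_W(u*x,u*x')\Big)\leq2\sqrt{q\Delta(W)}.$$
\item[(ii)] If $F_{V_k}(x,x')$ tends to $1$ when $\mathcal P(x)=\mathcal P(x')$ and to $0$ otherwise, then $\varepsilon_{\mathcal P}(V_k)\to0$.
\end{itemize}
\end{mylem}
\begin{proof}
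The proof is in Appendix \ref{appLimit}.
\end{proof}

\section{The inverse theorem for arbitrary $(G,+)$}

Throughout this section and the next, $G$ is a finite Abelian group of size $q$, and $r\geq2$ is an integer such that $rx=0$ for all $x\in G$. We set $C_r=1280\,r^7$.

\begin{mythe}
\label{theMain}
Every cq-channel $W$ with input in $G$ satisfies
$$\Delta(W)\;\leq\;\min_{M\text{ subgroup of }G}\varepsilon_M(W)\;\leq\;C_r\,\Delta(W).$$
\end{mythe}

In words, the effect of a single polarization step determines the distance to the nearest homomorphism channel up to a constant factor. There is no assumption that $\Delta(W)$ is small, and one constant serves all the groups $\mathbb{F}_2^m$.

\begin{myrem}
The uniformity of the input is no restriction. Given any cq-state $(X_0,B_0)$ with $X_0\in G$, take an independent uniform $X$ and apply the theorem to the channel $X\longrightarrow(B_0,X-X_0)$. If $(X_0',B_0')$ is an independent copy of $(X_0,B_0)$, we get a subgroup $M$ with
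$$2H(X_0\bmod M|B_0)+\log|M|-H(X_0|B_0)\leq C_r\big(H(X_0-X_0'|B_0B_0')-H(X_0|B_0)\big).$$
When $B_0$ is trivial, this is the entropic form of Marton's conjecture, for which \cite{GGMT1,GGMT2} obtain better constants. Some dependence on $r$ is necessary. Indeed, for a prime $p$, additive noise that is uniform on an interval of length $\lfloor\sqrt p\rfloor$ in $\mathbb Z_p$ gives $\Delta\leq\log2$ and $\min_M\varepsilon_M=\log\lfloor\sqrt p\rfloor$.
\end{myrem}

We first develop the polarization argument, and then construct the auxiliary channel to which it will be applied.

\subsection{Anchors}

We call a cq-channel $Z$ a \emph{$\delta$-anchor} if there is a cq-state $(T_1,T_2,Y)$, with $T_1,T_2\in G$ and $T_3:=T_1-T_2$, such that:
\begin{itemize}
\item Each of $(T_1,Y)$, $(T_2,Y)$ and $(T_3,Y)$ is a copy of $Z$, up to a unitary on $Y$.
\item $I(T_2;T_3|Y)\leq\delta$.
\end{itemize}
The three variables share one quantum system $Y$. For this reason an anchor need not have a small $\Delta(Z)$, even when $\delta=0$. For example, an erasure channel is a $0$-anchor.

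\begin{mylem}
\label{lemAnchor}
If $Z$ is a $\delta$-anchor, then every cq-channel $V$ satisfies
$$d(V^-,Z)+d(V^+,Z)\leq2d(V,Z)+\delta.$$
\end{mylem}
\begin{proof}
Define $f(V)=d(V,Z)+\frac12h(V)+\frac12h(Z)$. Since $h(V^-)+h(V^+)=2h(V)$, it suffices to show that $f(V^-)+f(V^+)\leq2f(V)+\delta$.

Let $(X_1,B_1)$ and $(X_2,B_2)$ be copies of $V$, independent of each other and of $(T_1,T_2,Y)$. Put $Q=B_1B_2Y$ and $U=X_1-X_2$. We have
\begin{align*}
2f(V)&=H(X_1-T_1|Q)+H(X_2-T_2|Q)\\
&\geq H(X_1-T_1,X_2-T_2|Q)\\
&=H(U-T_3|Q)+H(X_2-T_2|U-T_3,Q)\\
&\geq H(U-T_3|Q)+H(X_2-T_2|U,T_3,Q)\\
&\stackrel{(a)}{=}f(V^-)+f(V^+)-I(X_2-T_2;T_3|U,Q),
\end{align*}
where (a) holds because $(U,B_1B_2)$ is a copy of $V^-$ and $(X_2,B_1B_2U)$ is a copy of $V^+$. The last mutual information is at most $I(X_2,T_2;T_3|U,Q)$. By independence, this equals $I(T_2;T_3|Y)\leq\delta$.
\end{proof}

\begin{mylem}
\label{lemStop}
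Let $A,\theta>0$, and let $Z$ be a $\delta$-anchor with $\delta\leq\theta^2/(32A)$. If $d(W,Z)\leq A$, then there is a finite sign sequence $s$ such that $\Delta(W^s)<\theta$ and $d(W,W^s)\leq3A$.
\end{mylem}
\begin{proof}
Let $\tau$ be the first $n\geq0$ for which $\Delta(W_n)<\theta$ or $d(W_n,Z)>2A$. Consider the martingale $\mu_n=h(W_n)-h(Z)$. For $n<\tau$, Equation \eqref{eqMetric} gives $|\mu_n|\leq4A$ and
$$\theta\leq|\mu_{n+1}-\mu_n|=d(W_n,W_n)\leq2d(W_n,Z)\leq4A.$$
As $|\mu_0|\leq2A$, we get $|\mu_{n\wedge\tau}|\leq8A$ for all $n$. Martingale increments are orthogonal, so
$$\theta^2\,\mathbb E[n\wedge\tau]\leq\mathbb E[\mu_{n\wedge\tau}^2]\leq64A^2.$$
In particular, $\tau$ is almost surely finite.

By Lemma \ref{lemAnchor}, the process $d(W_n,Z)-n\delta/2$ is a supermartingale. Hence
$$\mathbb E[d(W_{n\wedge\tau},Z)]\leq A+\frac\delta2\cdot\frac{64A^2}{\theta^2}\leq2A,$$
and Fatou's lemma gives $\mathbb E[d(W_\tau,Z)]\leq2A$. Some outcome therefore has $\tau<\infty$ and $d(W_\tau,Z)\leq2A$. For this outcome, the process stopped because $\Delta(W_\tau)<\theta$. The triangle inequality gives $d(W,W_\tau)\leq3A$.
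\end{proof}

\subsection{Construction of an anchor}

Let $(X_j,B_j)$, $0\leq j<r$, be independent copies of $W$, and let $B$ be the collection of their outputs. Following \cite{GGMT2}, we measure progress by
$$D(W)=H(X_0+\cdots+X_{r-1}|B)-h(W).$$
Put $U_0=X_0+\cdots+X_{r-1}$ and $U_j=X_j$ for $1\leq j<r$. Let $W^{(j)}$ be the channel $U_j\longrightarrow(B,U_0,\ldots,U_{j-1})$. The chain rule gives
\begin{equation}
\label{eqChain}
\sum_{j=0}^{r-1}h(W^{(j)})=r\,h(W).
\end{equation}
In the next two lemmas, $h$, $\Delta$ and $D$ stand for $h(W)$, $\Delta(W)$ and $D(W)$. We use $X'$ for the input of one more independent copy of $W$, and $Q$ for the outputs of all the copies involved.

\begin{mylem}
\label{lemEstimates}
We have:
\begin{itemize}
\item[(i)] $\frac12\Delta\leq D\leq r\Delta$.
\item[(ii)] $H(X_1|X_0+X_1,Q)\geq h-D$.
\item[(iii)] $H(X'-aX_0|Q)\leq h+2a\Delta$ for every integer $a\geq0$.
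\item[(iv)] $d(W,W^{(j)})\leq\frac52D$ for every $0\leq j<r$.
\end{itemize}
\end{mylem}
\begin{proof}
Lemma \ref{lemSums}(i) gives $H(X_0+X_1|Q)\leq h+D$. Since $H(X_0,X_1|Q)=2h$, this proves (ii). Lemma \ref{lemSums}(iii) with $Y=-X'$ gives
$$(h+\Delta)+h\leq H(X_0+X'|Q)+H(X'+X_1|Q)\leq2(h+D),$$
so $\Delta\leq2D$. Parts (i) and (ii) of the same lemma give $h+D\leq H(X'-\sum_jX_j|Q)\leq h+r\Delta$. This proves (i).

For (iii), let $\kappa_a=H(X'-aX_0|Q)-h$, so that $\kappa_0=0$. Apply Lemma \ref{lemSums}(iii) to the pair $(X'-aX_0,\,X_0)$ with $Y=X_1$, and then apply Lemma \ref{lemSums}(ii):
$$(h+\kappa_{a+1})+h\leq H(X'-aX_0-X_1|Q)+H(X_1-X_0|Q)\leq(h+\kappa_a+\Delta)+(h+\Delta).$$
Thus $\kappa_{a+1}\leq\kappa_a+2\Delta$.

For (iv), first take $j=0$. We have $h(W^{(0)})=h+D$. Adding the two summands $X'$ and $-(X_1+\cdots+X_{r-1})$ to $-X_0$ in Lemma \ref{lemSums}(ii) gives $H(X'-U_0|Q)\leq h+\Delta+D$. Now take $j\geq1$. We have $H(X'-X_j|Q,U_0,\ldots,U_{j-1})\leq h+\Delta$. Conditioning on all the $X_l$ with $l\notin\{0,j\}$ and using (ii) shows that $h(W^{(j)})\geq h-D$. In both cases, $d(W,W^{(j)})\leq\Delta+\frac12D\leq\frac52D$.
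\end{proof}

\begin{mylem}
\label{lemArray}
Let $\delta=rD-\sum_{j=0}^{r-1}D(W^{(j)})$. There is a $\delta$-anchor $Z$ with $d(W,Z)\leq2r^3D$.
\end{mylem}
\begin{proof}
Take independent copies $(X_{ij},B_{ij})$ of $W$, indexed by $(i,j)\in\mathbb Z_r^2$, and let $B$ be the collection of their outputs. Define the row sums $R_i=\sum_jX_{ij}$, the column sums $L_j=\sum_iX_{ij}$ and the total sum $S$. Let $Y=(B,S)$ and
\begin{equation}
\label{eqForms}
T_1=\sum_{i,j}iX_{ij},\qquad T_2=\sum_{i,j}jX_{ij},\qquad T_3=\sum_{i,j}(i-j)X_{ij}.
\end{equation}
Coefficients in $\mathbb Z_r$ make sense because $rG=\{0\}$. Each $T_k$ is uniform, and $T_3=T_1-T_2$. Let $Z$ be the channel $T_1\longrightarrow Y$.

The maps $(i,j)\mapsto(j,i)$ and $(i,j)\mapsto(i-j,j)$ permute the copies and fix $S$. Hence all three pairs $(T_k,Y)$ are copies of $Z$, up to a permutation of the output systems. The second map also shows that $I(T_2;T_3|Y)=I(T_2;T_1|Y)$. Now $T_1$ is a function of $R=(R_i)_i$ and $T_2$ is a function of $L=(L_j)_j$. So $Z$ is a $\delta$-anchor provided that $I(L;R|S,B)\leq\delta$.

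To see this, note that the columns are independent and that $S$ is a function of $L$ as well as of $R$. Therefore,
$$r(h+D)=H(L|B)=H(S|B)+I(L;R|S,B)+H(L|R,B).$$
The rows give $r$ independent copies of each channel $W^{(j)}$. It follows that $H(S|B)=h(W^{(0)})+D(W^{(0)})$, and that
\begin{align*}
H(L|R,B)&=\sum_{j=1}^{r-1}H(L_j|L_1,\ldots,L_{j-1},R,B)\\
&\geq\sum_{j=1}^{r-1}H\big(L_j\big|(X_{il})_{i\in\mathbb Z_r,\,1\leq l<j},R,B\big)=\sum_{j=1}^{r-1}\big(h(W^{(j)})+D(W^{(j)})\big).
\end{align*}
Together with \eqref{eqChain}, this gives $I(L;R|S,B)\leq\delta$.

It remains to bound $d(W,Z)$. By Lemmas \ref{lemSums}(ii) and \ref{lemEstimates}(iii),
$$H(X'-T_1|Q,S)\leq H(X'-T_1|Q)\leq h+r\sum_{i=0}^{r-1}2i\Delta=h+r^2(r-1)\Delta.$$
Conditioning on all the inputs other than $X_{00}$ and $X_{10}$ gives
$$h(Z)\geq H(X_{10}|X_{00}+X_{10},B)\geq h-D.$$
Since $\Delta\leq2D$, we obtain $d(W,Z)\leq r^2(r-1)\Delta+\frac12D\leq2r^3D$.
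\end{proof}

\subsection{Proof of the inverse theorem}

\begin{myprop}
\label{propStep}
For every cq-channel $W$, there is a cq-channel $W'$ such that
$$D(W')\leq\Big(1-\frac1{256r^6}\Big)D(W)\quad\text{and}\quad d(W,W')\leq640\,r^6\big(D(W)-D(W')\big).$$
\end{myprop}
\begin{proof}
Write $D=D(W)$. If $D=0$, then $d(W,W)=0$ by Lemma \ref{lemEstimates}(i), and we take $W'=W$. Otherwise, let $\delta$ and $Z$ be as in Lemma \ref{lemArray}.

Suppose that $\delta>D/(256r^5)$. By the definition of $\delta$, some $j$ satisfies $D-D(W^{(j)})\geq\delta/r>D/(256r^6)$. Lemma \ref{lemEstimates}(iv) shows that $W'=W^{(j)}$ has both properties.

Suppose now that $\delta\leq D/(256r^5)$. Put $A=2r^3D$ and $\theta=D/(2r)$, so that $\theta^2/(32A)=D/(256r^5)$. Let $W'=W^s$ be the channel given by Lemma \ref{lemStop}. Then $D(W')\leq r\Delta(W')<D/2$, and $d(W,W')\leq6r^3D\leq12r^3(D-D(W'))$.
\end{proof}

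\begin{proof}[Proof of Theorem \ref{theMain}]
By \eqref{eqMetric} and \eqref{eqEps}, we have $\Delta(W)\leq2d(W,\Pi_M)=\varepsilon_M(W)$ for every $M$. This is the lower bound.

For the upper bound, iterate Proposition \ref{propStep} to get channels $W=V_0,V_1,V_2,\ldots$. Then $D(V_k)\to0$, and hence $\Delta(V_k)\to0$. The distance bounds telescope, so for all $k\geq1$,
$$d(W,V_k)\leq640\,r^6D(W)\leq640\,r^7\Delta(W).$$

Pass to a subsequence along which $F_{V_k}$ converges to a function $F_\infty$. Lemma \ref{lemLimit}(i) shows that $F_\infty(x,x')>0$ implies $F_\infty(u+x,u+x')=1$ for all $u\in G$. Thus $F_\infty$ is the indicator of a translation-invariant relation. By \eqref{eqLip} it is an equivalence relation, so its classes are the cosets of a subgroup $M$. Lemma \ref{lemLimit}(ii) gives $\varepsilon_M(V_k)\to0$. Finally,
$$\varepsilon_M(W)=2d(W,\Pi_M)\leq2d(W,V_k)+\varepsilon_M(V_k),$$
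and we let $k\to\infty$. The dependence on $q$ in Lemma \ref{lemLimit} disappears in this limit.
\end{proof}

\section{Rate of polarization}

It was shown in \cite[Thm.~2]{NR} that the proportion of synthetic channels which are far from every homomorphism channel tends to zero. Theorem \ref{theMain} makes this quantitative.

\begin{mythe}
\label{theRate}
For every cq-channel $W$ with input in $G$, every $n\geq0$ and every $\delta>0$,
$$\frac1{2^n}\Big|\Big\{s\in\{-,+\}^n:\;\min_M\varepsilon_M(W^s)\geq\delta\Big\}\Big|\leq\sqrt{\frac{\log q}{\delta}}\,\Big(1-\frac1{64C_r^2}\Big)^n.$$
\end{mythe}
\begin{proof}
We use a square-root potential, as is common in scaling analyses of polar codes (see, e.g., \cite{GuruswamiXia}). Let $a_M(V)=H(X\bmod M|B)$ and $b_M(V)=I(X;B|X\bmod M)$ for a channel $V=(X,B)$, and define
$$\Phi(V)=\min_M\big(\sqrt{a_M(V)}+\sqrt{b_M(V)}\big).$$
By Theorem \ref{theMain},
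\begin{equation}
\label{eqPhi}
\min_M\varepsilon_M(V)\leq\Phi(V)^2\leq2\min_M\varepsilon_M(V)\leq2C_r\Delta(V).
\end{equation}

Fix $V$ and a subgroup $M$ attaining $\Phi=\Phi(V)$. Write $a,b$ for the two quantities of $V$, and $a^\pm,b^\pm$ for those of $V^\pm$. As in \cite[Lem.~3]{NR},
$$a^-+a^+\leq H(U_1\bmod M,\,U_2\bmod M|B_1B_2)=2a.$$
Since $b-a=I(V)-\log|G/M|$, and similarly for $V^\pm$, we also get $b^-+b^+\leq2b$. For the same reason, $u=\frac12|a^--a^+|$ and $v=\frac12|b^--b^+|$ satisfy $u+v\geq\Delta(V)$.

For $m>0$ and $0\leq u\leq m$, the binomial series gives $\frac12(\sqrt{m+u}+\sqrt{m-u})\leq\sqrt m-u^2/(8m^{3/2})$. Suppose that $\Phi>0$. Using $a,b\leq\Phi^2$ and then \eqref{eqPhi}, we obtain
$$\frac{\Phi(V^-)+\Phi(V^+)}2\leq\Phi-\frac{u^2+v^2}{8\Phi^3}\leq\Phi-\frac{\Delta(V)^2}{16\Phi^3}\leq\Big(1-\frac1{64C_r^2}\Big)\Phi.$$
If $\Phi=0$, then $\Phi(V^\pm)=0$ and the same contraction holds. Taking $M=G$ shows that $\Phi(W)\leq\sqrt{\log q}$. The theorem follows from Markov's inequality for $\Phi(W_n)$ and the first inequality in \eqref{eqPhi}.
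\end{proof}

For example, a cq-MAC with $m$ binary users is a cq-channel with input in $\mathbb F_2^m$. All but a fraction $\delta$ of its synthetic MACs are within $\delta$ of a deterministic linear MAC once the blocklength exceeds a fixed polynomial in $m/\delta$.

\section{Polarization for arbitrary binary operations}

We use the definitions of \cite{Nasser}, which apply unchanged to quantum outputs. A channel $W$ is \emph{$\delta$-easy} if there are an integer $\ell$ and a random $\ell$-element set $\mathcal C\subset\mathcal X$ such that a uniformly chosen $X\in\mathcal C$ is uniform in $\mathcal X$, and
$$|I(W)-\log\ell|<\delta,\qquad I(X;B|\mathcal C)>\log\ell-\delta.$$
An operation $*$ is \emph{polarizing} if every classical channel $W$ satisfies $I(W^-)+I(W^+)=2I(W)$ and, for every $\delta>0$, the probability that $W_n$ is $\delta$-easy tends to $1$. It is \emph{cq-polarizing} if the same holds for every cq-channel. Nasser proved that $*$ is polarizing if and only if it is uniformity preserving and its right-inverse is strongly ergodic \cite{Nasser}. We will not need the definition of the last property.

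\begin{mythe}
\label{theOperations}
A binary operation is cq-polarizing if and only if it is polarizing, that is, if and only if it is uniformity preserving and its right-inverse is strongly ergodic. In that case, for every cq-channel $W$, we have $\min_{\mathcal P}\varepsilon_{\mathcal P}(W_n)\to0$ almost surely, where $\mathcal P$ ranges over the partitions of $\mathcal X$ into cells of equal size.
\end{mythe}

Quasigroup operations are polarizing \cite{Quasigroup}, so the theorem covers all quasigroups, and in particular all non-Abelian groups. We start by extracting a combinatorial consequence of classical polarization.

\begin{mylem}
\label{lemRelations}
Let $*$ be polarizing. For $k\geq0$, let $E_k$ be an equivalence relation on $\mathcal X$, and let $\Gamma_k\supset E_k$ be a symmetric relation which is a union of products of $E_k$-classes. Suppose that for all $k,u,u',x,x'$:
\begin{itemize}
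\item[(a)] $(x,x')\in\Gamma_k$ implies $(u*x,u*x')\in E_k$.
\item[(b)] $(u*x,u'*x)\in\Gamma_k$ implies $(u,u')\in\Gamma_{k+1}$.
\item[(c)] $(u,u')\in E_{k+1}$ implies $(u*x,u'*x)\in E_k$.
\end{itemize}
Then $\Gamma_k=E_k$ for every $k$.
\end{mylem}
\begin{proof}
Say that a classical channel $V$ has \emph{type $k$} if the distributions $V(\cdot|x)$ and $V(\cdot|x')$ are equal for $(x,x')\in E_k$ and have disjoint supports for $(x,x')\notin\Gamma_k$. Let $V$ have type $k$. For each output $y$ of probability $p(y)>0$, choose $x_y$ with $V(y|x_y)>0$. By (a), we have $V(y_1|u*x)=V(y_1|u*x_{y_2})$ whenever $V(y_2|x)>0$. Therefore,
$$V^+(y_1,y_2,u|x)=\tfrac1qV(y_1|u*x_{y_2})V(y_2|x),\qquad V^-(y_1,y_2|u)=V(y_1|u*x_{y_2})\,p(y_2).$$
The first formula shows that $V^+$ has type $k$ and that $y_2$ is a sufficient statistic for its input. Hence $I(V^+)=I(V)=I(V^-)$. The second formula, with (b) and (c), shows that $V^-$ has type $k+1$. By induction, $I(V^s)=I(V)$ for all $s$. Since $*$ is polarizing, $I(V)$ must be the logarithm of an integer.

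Suppose that $\Gamma_k\neq E_k$. Then there are distinct $E_k$-classes $A,A'$ with $A\times A'\subset\Gamma_k$. Consider the channel that outputs the class of its input, except that inputs in $A\cup A'$ are erased with probability $t$. It has type $k$ for every $t\in[0,1]$, and its mutual information is a non-constant continuous function of $t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theOperations}]
Classical channels are cq-channels, so a cq-polarizing operation is polarizing. Conversely, let $*$ be polarizing and let $W$ be a cq-channel. Since $*$ is uniformity preserving, $I(W_n)$ is a bounded martingale, and so $\sum_n\mathbb E[\Delta(W_n)^2]<\infty$. Let $W_{n,k}$ be obtained from $W_n$ by $k$ minus steps. We have $\mathbb E[\Delta(W_{n,k})^2]\leq2^k\,\mathbb E[\Delta(W_{n+k})^2]$. Thus, almost surely, $\Delta(W_{n,k})\to0$ as $n\to\infty$ for every $k$.

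Fix such a sample. Any sequence of indices $n\to\infty$ has a subsequence along which $F_{W_{n,k}}$ converges, for every $k$, to a function $F_k$. Let $E_k=\{F_k=1\}$ and $\Gamma_k=\{F_k>0\}$. By \eqref{eqLip}, $E_k$ is an equivalence relation and $\Gamma_k$ is a union of products of its classes. Condition (a) of Lemma \ref{lemRelations} follows from Lemma \ref{lemLimit}(i). Joint concavity gives $F_{k+1}(u,u')\geq\frac1q\sum_xF_k(u*x,u'*x)$, which implies (b).

To check (c), let $\rho_x$ denote the outputs of $W_{n,k}$. Choose an arbitrary point $x_J$ in each connected component $J$ of the graph $\Gamma_k$. By (a), we have $\|\rho_{u*x}-\rho_{u*x_J}\|_1\to0$ for $x\in J$. By \eqref{eqBK}, there are measurements that find the component of $x$ from $\rho_x$ with vanishing error. Apply them to the second system of $\frac1q\sum_x\rho_{u*x}\otimes\rho_x$, which is the output of $W_{n,k+1}$. The resulting state is at vanishing trace distance from $\sum_J\frac{|J|}q\rho_{u*x_J}\otimes|J\rangle\langle J|$. Monotonicity of the fidelity now gives
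$$F_{k+1}(u,u')\leq\sum_J\frac{|J|}qF_k(u*x_J,u'*x_J),$$
which implies (c). We conclude that $\Gamma_k=E_k$ for all $k$.

Let $c_k(u)$ be the size of the $E_k$-class of $u$. By (b) and (c), each bijection $u\mapsto u*x$ carries $E_{k+1}$ onto $E_k$, so $c_{k+1}(u)=c_k(u*x)$ for all $u,x$. The relations $E_k'=\{(u,u'):c_k(u)=c_k(u')\}$ and $\Gamma_k'=\mathcal X^2$ therefore satisfy the hypotheses of Lemma \ref{lemRelations} as well. It follows that $c_0$ is constant.

Thus $F_0$ is the indicator of a partition $\mathcal P$ into cells of equal size, and Lemma \ref{lemLimit}(ii) gives $\varepsilon_{\mathcal P}(W_n)\to0$ along the subsequence. Since the initial sequence was arbitrary, $\min_{\mathcal P}\varepsilon_{\mathcal P}(W_n)\to0$.

Finally, suppose that $\varepsilon_{\mathcal P}(W_n)<\delta$ for a partition into $\ell$ cells of equal size. Then $|I(W_n)-\log\ell|<\delta$. Let $\mathcal C$ contain one uniformly chosen point of each cell. A uniform point $X$ of $\mathcal C$ is uniform in $\mathcal X$, and $I(X;B|\mathcal C)\geq\log\ell-H(\mathcal P(X)|B)>\log\ell-\delta$. Hence $W_n$ is $\delta$-easy.
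\end{proof}

\section{The capacity region of cq-MACs under polarization}

Consider a cq-MAC in which each user has an Abelian group as input alphabet, and polarize it using the product group. Its symmetric capacity region is defined by the constraints $\sum_{i\in S}R_i\leq I(X_S;BX_{S^c})$, each of which is attained at a corner point. Polarization cannot increase the average of any of these bounds \cite[Sec.~VIII]{NR}. So the region is preserved if and only if every bound keeps its average at every level.

By grouping the users in $S$ and those in $S^c$, it suffices to study a two-user cq-MAC $W:(x,y)\in G_1\times G_2\longrightarrow\rho_{x,y}$ and the quantity $I_1(W)=I(X;BY)$. We say that $I_1$ is \emph{preserved} if $2^{-n}\sum_{s\in\{-,+\}^n}I_1(W^s)=I_1(W)$ for all $n$.

Let $\bar\rho_y=\frac1{|G_1|}\sum_x\rho_{x,y}$, and let $P_y$ be the projection onto its support. Powers of positive operators are taken on their supports. For a character $\chi\in\hat G_1$ and $z\in\mathbb R$, define
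$$K_y(\chi,z)=\bar\rho_y^{\,-z}\Big(\frac1{|G_1|}\sum_x\chi(x)\rho_{x,y}\Big)\bar\rho_y^{\,z-1}.$$
For a classical MAC this matrix is diagonal and independent of $z$, and it lists the conditional expectations of $\chi(X)$ given $Y=y$ and the output symbol. It thus replaces the Fourier transforms used in \cite{Fourier}.

Let $\mathbb T$ be the unit circle. As in \cite{Fourier}, a function $\phi:\mathcal D\to\mathbb T$ on a set $\mathcal D\subset\hat G_1\times G_2$ is \emph{pseudo-quadratic} if every non-empty section of $\mathcal D$, obtained by fixing either coordinate, is a subgroup on which $\phi$ is a homomorphism.

\begin{mythe}
\label{theMAC}
$I_1$ is preserved if and only if there is a pseudo-quadratic function $\phi:\mathcal D\to\mathbb T$ such that, for all $\chi,y,y',z$,
\begin{align*}
K_y(\chi,z)P_{y'}&=\phi(\chi,y-y')\,P_yK_{y'}(\chi,z)&&\text{if }(\chi,y-y')\in\mathcal D,\\
K_y(\chi,z)P_{y'}&=P_yK_{y'}(\chi,z)=0&&\text{otherwise.}
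\end{align*}
\end{mythe}

Both sides are finite sums of exponentials in $z$, so this is a finite, single-letter condition. The proof uses the following criterion, in which the group structure of $G_2$ plays no role.

\begin{mylem}
\label{lemMarkov}
We have $I(X;Y|B)=0$ if and only if $K_y(\chi,z)P_{y'}=P_yK_{y'}(\chi,z)$ for all $\chi,y,y',z$.
\end{mylem}
\begin{proof}
The proof is in Appendix \ref{appMarkov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theMAC}]
Take $N=2^n$ copies of $W$, with joint output $B$. Let $U=(U_s)_s$ and $V=(V_s)_s$ be the polar transforms of the two input vectors. They are defined recursively by pairing the inputs as $(X_k,X_k')$, $1\leq k\leq N/2$. The coordinates $(-,t)$ of $U$ form the transform of $(X_k-X_k')_k$, and the coordinates $(+,t)$ form the transform of $(X_k')_k$. We order the indices lexicographically, with $-$ before $+$.

\emph{Reduction to a tensor identity.} We have $I_1(W^s)=I(U_s;BU_{<s}V_{\leq s})$ and $NI_1(W)=\sum_sI(U_s;BU_{<s}V)$. So $I_1$ is preserved if and only if $I(U_s;V|BU_{<s}V_{\leq s})=0$ for all $n$ and $s$. Moreover,
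$$I(U_{\leq s};V|BV_{\leq s})=I(U_{<s};V|BV_{\leq s})+I(U_s;V|BU_{<s}V_{\leq s}),$$
and the first term on the right is at most $I(U_{<s};V|BV_{<s})$. By induction on $s$, preservation is equivalent to $I(U_{\leq s};V|BV_{\leq s})=0$ for all $n$ and $s$.

Let $\Lambda_s\subset\hat G_1^N$ be the set of characters that depend only on $U_{\leq s}$, and let $\Omega_s\subset G_2^N$ be the kernel of the map defining $V_{\leq s}$. Given $V_{\leq s}$, the input of the second user is uniform on a coset of $\Omega_s$ and is independent of $U_{\leq s}$. Applying Lemma \ref{lemMarkov} to each coset, we see that $I_1$ is preserved if and only if
\begin{equation}
\label{eqTensor}
\bigotimes_{k=1}^NK_{y_k}(\chi_k,z)P_{y_k'}=\bigotimes_{k=1}^NP_{y_k}K_{y_k'}(\chi_k,z)
\end{equation}
for all $n,s,z$, whenever $(\chi_k)_k\in\Lambda_s$ and $(y_k-y_k')_k\in\Omega_s$.

For $n=0$ we have $\Lambda=\hat G_1$ and $\Omega=\{0\}$. The recursion for the transform gives
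\begin{align*}
\Lambda_{(-,t)}&=\{(\chi_k,\bar\chi_k)_k:(\chi_k)_k\in\Lambda_t\},&\Omega_{(-,t)}&=\{(e_k,e_k')_k:(e_k-e_k')_k\in\Omega_t\},\\
\Lambda_{(+,t)}&=\{(\chi_k,\chi_k')_k:(\chi_k\chi_k')_k\in\Lambda_t\},&\Omega_{(+,t)}&=\{(e_k,e_k)_k:(e_k)_k\in\Omega_t\}.
\end{align*}
For a set $\mathcal R\subset\hat G_1\times G_2\times\mathbb T$, define
\begin{align*}
\mathcal R^-&=\{(\chi,e-e',cc'):\;(\chi,e,c),(\bar\chi,e',c')\in\mathcal R\},\\
\mathcal R^+&=\{(\chi\chi',e,cc'):\;(\chi,e,c),(\chi',e,c')\in\mathcal R\},
\end{align*}
and define $\mathcal R^s$ by iteration. Induction on $n$ gives the following fact.
\begin{itemize}
\item[($\dagger$)] The products $\prod_kc_k$, taken over $(\chi_k,e_k,c_k)\in\mathcal R$ with $(\chi_k)_k\in\Lambda_s$ and $(e_k)_k\in\Omega_s$, are exactly the numbers $c$ such that $(\chi,0,c)\in\mathcal R^s$ for some $\chi$.
\end{itemize}

\emph{Sufficiency.} Suppose that $\phi$ exists. Its graph $\mathcal R$ satisfies $\mathcal R^\pm\subset\mathcal R$, so $\mathcal R^s\subset\mathcal R$. If $(\chi_k,y_k-y_k')\notin\mathcal D$ for some $k$, both sides of \eqref{eqTensor} vanish. Otherwise they differ by the factor $\prod_k\phi(\chi_k,y_k-y_k')$. By ($\dagger$), this factor equals $\phi(\chi,0)=1$ for some $\chi$.

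\emph{Necessity.} Assume \eqref{eqTensor}. Call $(\chi,y,y')$ \emph{active} if the functions $\alpha(z)=K_y(\chi,z)P_{y'}$ and $\beta(z)=P_yK_{y'}(\chi,z)$ are not both identically zero. For an active triple, there is $y_0\in\{y,y'\}$ such that $K_{y_0}(\chi,z)$ and $K_{y_0}(\bar\chi,z)$ are non-zero for all $z$.

Let $g=|G_2|$, and take $s=(-,\ldots,-)$ with $N\geq2g$. Then $U_s$ is a signed sum of the inputs with $N/2$ plus signs. In \eqref{eqTensor}, put $\chi$ at the plus positions and $\bar\chi$ at the others. Put $(y,y')$ at $g$ of the plus positions and $(y_0,y_0)$ everywhere else. This is allowed because $g(y-y')=0$. Cancelling the common non-zero factors gives $\alpha(z)^{\otimes g}=\beta(z)^{\otimes g}$. So for each $z$, we have $\alpha(z)=c\beta(z)$ for a $g$th root of unity $c$. By analyticity, a single $c$ works for all $z$.

Let $\mathcal R$ be the set of triples $(\chi,y-y',c)$ obtained from the active triples in this way. Evaluate \eqref{eqTensor} at a $z$ where none of the corresponding functions $\beta$ vanishes. With ($\dagger$), this shows that
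\begin{equation}
\label{eqOne}
(\chi,0,c)\in\mathcal R^s\quad\Longrightarrow\quad c=1.
\end{equation}

If $(\chi,y,y')$ is active, then so are $(\chi,y_0,y_0)$, $(\bar\chi,y_0,y_0)$ and $(1,y,y')$, the last one because $P_yP_{y'}\neq0$. Thus, together with any $(\chi,e,c)$, the set $\mathcal R$ contains $(\chi,0,1)$, $(\bar\chi,0,1)$ and $(1,e,1)$. This property passes to $\mathcal R^\pm$ and implies that $\mathcal R\subset\mathcal R^\pm$. All the third coordinates are $g$th roots of unity, so the sets cannot grow forever. Hence some $\mathcal S=\mathcal R^s\supset\mathcal R$ satisfies $\mathcal S^-=\mathcal S^+=\mathcal S$.

Since $\mathcal S^+=\mathcal S$, taking powers shows that $(\chi,e,c)\in\mathcal S$ implies $(\bar\chi,e,\bar c)\in\mathcal S$. Since $\mathcal S^-=\mathcal S$, it follows that $(\chi,e,c),(\chi,e',c')\in\mathcal S$ implies $(\chi,e-e',c/c')\in\mathcal S$. Taking $e=e'$ and using \eqref{eqOne}, we see that $\mathcal S$ is the graph of a function $\phi$. These closure properties say precisely that $\phi$ is pseudo-quadratic. The condition of the theorem holds for active triples because $\mathcal R\subset\mathcal S$, and it is trivial for the others.
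\end{proof}

\section{Conclusion}

For Abelian groups of bounded exponent, one polarization step measures the distance from a cq-channel to the nearest homomorphism channel up to a constant factor. This extends Marton's conjecture to quantum side information and gives a rate of polarization that is uniform in the size of the group. Quantum outputs also leave the class of polarizing operations unchanged, and the criterion for the preservation of the MAC capacity region has an exact operator form.

We have not tried to optimize $C_r$, and the exponent in Theorem \ref{theRate} is far too small to be of practical use. The best possible constant in Theorem \ref{theMain} is $O(r^7)$, and for prime $r$ it is $\Omega(\log r)$. We do not know whether it is larger for quantum side information than for classical side information.

\appendices

\section{Proof of Lemma \ref{lemSums}}
\label{appSums}

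For (i), we have $H(X+Y|Q)\geq H(X+Y|Y,Q)=H(X|Q)$.

For (ii), let $\Sigma=Y_1+\cdots+Y_{i-1}$. By independence,
\begin{align*}
H(X+\Sigma+Y_i|Q)-H(X+\Sigma|Q)&=I(Y_i;X+\Sigma+Y_i|Q)\leq I(Y_i;X+Y_i,\Sigma|Q)\\
&=I(Y_i;X+Y_i|Q)=H(X+Y_i|Q)-H(X|Q).
\end{align*}
Summing over $i$ gives the claim.

For (iii), we have
\begin{align*}
H(X-Y|Q)+H(Y-X'|Q)&\geq H(X-Y,Y-X'|Q)\\
&=H(X-X'|Q)+H(X-Y|X-X',Q)\\
&\geq H(X-X'|Q)+H(Y|X,X',Q),
\end{align*}
and the last term equals $H(Y|Q)$ by independence.

\section{Proof of Lemma \ref{lemLimit}}
\label{appLimit}

Fawzi and Renner proved that for every state $\omega^{XAB}$, there is a quantum channel $\mathcal N$ from $B$ to $AB$ such that $F(\omega^{XAB},\mathcal N(\omega^{XB}))\geq e^{-I(X;A|B)/2}$ \cite{FawziRenner}. This theorem was applied to binary polarization in \cite{HircheReeb}.

For (i), take $X=U_2$, $A=B_1U_1$ and $B=B_2$, and write $\Delta=\Delta(W)$. Given $U_2=x$, the state of $AB$ is $\sigma_x\otimes\rho_x$, where $\sigma_x=\frac1q\sum_u\rho_{u*x}\otimes|u\rangle\langle u|$. We get
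$$\frac1q\sum_xF\big(\sigma_x\otimes\rho_x,\mathcal N(\rho_x)\big)\geq1-\frac\Delta2,$$
so each of these fidelities is at least $1-q\Delta/2$. Applying \eqref{eqLip} twice gives
$$F(\sigma_x,\sigma_{x'})F(\rho_x,\rho_{x'})\geq F\big(\mathcal N(\rho_x),\mathcal N(\rho_{x'})\big)-2\sqrt{q\Delta}\geq F(\rho_x,\rho_{x'})-2\sqrt{q\Delta}.$$
Since $F(\sigma_x,\sigma_{x'})=\frac1q\sum_uF_W(u*x,u*x')$, this proves (i).

For (ii), Equation \eqref{eqBK}, data processing and Fano's inequality give $H(\mathcal P(X)|B)\to0$. Next, replace the output of every input by the output of a fixed representative of its cell. This changes the joint state by a vanishing trace distance, and it makes
$$I(X;B|\mathcal P(X))=H(X|\mathcal P(X))-H(X|\mathcal P(X),B)$$
equal to zero. The conditional entropy of $X$ has a modulus of continuity that depends only on $q$ \cite{AlickiFannes}. Therefore $I(X;B|\mathcal P(X))\to0$ for the original channels.

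\section{Proof of Lemma \ref{lemMarkov}}
\label{appMarkov}

Define $A_{x,y}(z)=\bar\rho_y^{\,-z}\rho_{x,y}\bar\rho_y^{\,z-1}$. By Fourier inversion, the condition of the lemma is equivalent to
\begin{equation}
\label{eqGlue}
A_{x,y}(z)P_{y'}=P_yA_{x,y'}(z)\quad\text{for all }x,y,y',z.
\end{equation}

Suppose that $I(X;Y|B)=0$. By the structure theorem of \cite{HJPW}, the space of $B$ decomposes as $\bigoplus_jB_j'\otimes B_j''$, and the joint state is a weighted direct sum of products of a state on $XB_j'$ and a state on $B_j''Y$. Hence $\rho_{x,y}=\bigoplus_j\sigma_{x,j}\otimes\tau_{y,j}$ for some positive operators $\sigma_{x,j}$ and $\tau_{y,j}$. Let $\bar\sigma_j$ be the average of $\sigma_{x,j}$ over $x$, and let $\tau_{y,j}^0$ be the support projection of $\tau_{y,j}$. Both sides of \eqref{eqGlue} are then equal to
$$\bigoplus_j\bar\sigma_j^{\,-z}\sigma_{x,j}\bar\sigma_j^{\,z-1}\otimes\tau_{y,j}^0\tau_{y',j}^0.$$

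Conversely, assume \eqref{eqGlue}. Let $\bar\rho$ be the average of the $\bar\rho_y$, and restrict $B$ to its support, so that $P=\sum_yP_y$ is invertible. Fix $x$, and let $A(z)=\big(\sum_yA_{x,y}(z)\big)P^{-1}$. Equation \eqref{eqGlue} gives $P_yA(z)=A_{x,y}(z)$. It then gives $PA(z)P_y=PA_{x,y}(z)$, so that $A(z)P_y=A_{x,y}(z)$ as well. Consequently,
$$\rho_{x,y}=A(0)\bar\rho_y\qquad\text{and}\qquad\bar\rho_yA(z+1)=A(z)\bar\rho_y.$$
Let $\rho_x$ be the average of $\rho_{x,y}$ over $y$. Averaging the two identities gives $\rho_x=A(0)\bar\rho$ and $\bar\rho A(z+1)=A(z)\bar\rho$.

We can write $A(z)=\sum_\lambda\lambda^zA_\lambda$ with finitely many distinct $\lambda>0$. Comparing coefficients gives $\bar\rho^{\,-1}A_\lambda\bar\rho=\lambda A_\lambda$. In an eigenbasis of $\bar\rho$, this shows that $A(z)=\bar\rho^{\,-z}A(0)\bar\rho^{\,z}$. In particular, $A(\frac12)=\bar\rho^{\,-1/2}\rho_x\bar\rho^{\,-1/2}$, and so
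$$\rho_{x,y}=\bar\rho_y^{\,1/2}A(\tfrac12)\bar\rho_y^{\,1/2}=\bar\rho_y^{\,1/2}\bar\rho^{\,-1/2}\rho_x\bar\rho^{\,-1/2}\bar\rho_y^{\,1/2}.$$
Thus the Petz recovery channel
$$\sigma\longmapsto\frac1{|G_2|}\sum_y|y\rangle\langle y|\otimes\bar\rho_y^{\,1/2}\bar\rho^{\,-1/2}\sigma\bar\rho^{\,-1/2}\bar\rho_y^{\,1/2}$$
produces the state of $XYB$ from the state of $XB$. Data processing gives $I(X;YB)\leq I(X;B)$, that is, $I(X;Y|B)=0$.

\end{document}
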